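\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\ee}{\mathrm e}

\title{\bf Edge statistics for random band matrices through reduced walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Liu and Zou on the spectral edge of unimodular
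random band matrices on $(\Z/L\Z)^d$ with bandwidth $W$. These are GOE/GUE universality in the
supercritical regime in every dimension, and the limits of polynomial moments in the subcritical
and critical regimes for $d<4$. Both symmetry classes are treated at once. The proof rests on an
exact expansion of polynomials of the matrix over reduced walks, with deterministic coefficients
and no remainder, and on a bound for all diagrams that is read off from a depth-first search tree.
For $d\ge4$ it slightly relaxes the condition $W\ge L^{1/3+\epsilon}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Random band matrices}

Let $\Lambda_L=(\Z/L\Z)^d$ and $N=L^d$. A random band matrix (RBM) is a real symmetric
($\beta=1$) or complex Hermitian ($\beta=2$) matrix indexed by $\Lambda_L$. Its entries are
independent and centered, and their variances decay beyond a distance $W$, the bandwidth.
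Wide bands should behave like Wigner matrices and narrow bands like random Schr\"odinger
operators. This paper concerns the passage between the two at the spectral edge.

For GOE and GUE the edge is described by the Airy point processes \cite{TW94,TW96}.
Soshnikov \cite{Sos} extended this to Wigner matrices, and Feldheim and Sodin \cite{FS} gave
a second proof using Chebyshev polynomials and non-backtracking walks. By that method Sodin
\cite{Sod} located the threshold $W\approx L^{5/6}$ for $d=1$ and a cutoff profile.
Liu and Zou \cite{LZ} treated a Gaussian profile in higher dimensions. They found the threshold
$L^{1-d/6}$ for $d<4$, together with a shift of the edge caused by the fourth moment and, for
$\beta=1$, by tadpole diagrams.

Their later papers \cite{LZ1,LZ2} allow general entries and profiles, under mixing assumptions
that rule out this shift. Those assumptions fail near the threshold when $d\ge3$.
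Yang and Yin \cite{YY} proved rigidity and edge delocalization for Gaussian block models with
$d\le2$. We know of no proof other than \cite{LZ} that covers the full range of its theorems.
Our aim is to give a much simpler one, for the same model.

\begin{definition}[\textbf{Unimodular RBM}]\label{def:model}
Let $f$ be the centered Gaussian density on $\mathbb R^d$ with a fixed covariance $\Sigma>0$.
For $W\le L/2$ put
\begin{equation}\label{eq:S}
S_{xy}=\frac1M\sum_{m\in\Z^d}f\Big(\frac{x-y+mL}{W}\Big),\qquad
M=\sum_{x\in\Z^d}f\Big(\frac xW\Big).
\end{equation}
The unimodular RBM is the Hermitian matrix $H_{xy}=\sqrt{S_{xy}}\,A_{xy}$, where the $A_{xy}$
are independent up to symmetry. They are uniform on $\{\pm1\}$ if $x=y$ or $\beta=1$, and
uniform on the unit circle otherwise.
\end{definition}

\subsection{Main results}

Write $p_w=(S^w)_{00}$ and $a_4=p_2=\sum_yS_{0y}^2$. The shift of the edge is
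\begin{equation}\label{eq:Delta}
\Delta=-a_4+\one_{\beta=1}\sum_{3\le l\le (L/W)^2}p_l .
\end{equation}

\begin{theorem}[\textbf{Supercritical regime}]\label{thm:sup}
Suppose that $L\to\infty$ and
\begin{equation}\label{eq:sup}
W\gg\begin{cases}L^{1-d/6},&d\le3,\\ L^{1/3}(\log L)^{1/4},&d=4,\\ L^{1/3},&d\ge5.\end{cases}
\end{equation}
Let $\lambda_i$ be the eigenvalues of $H$. Then all correlation functions of
$\{N^{2/3}(\lambda_i-2-\Delta)\}_{i=1}^N$ converge weakly to those of the
$\mathrm{Airy}_\beta$ process, the edge limit of GOE ($\beta=1$) or GUE ($\beta=2$).
\end{theorem}

Weak convergence refers to continuous test functions of compact support.
The other two regimes are described by traces of polynomials. A real polynomial $c(u)$ with
$c(0)=0$ defines polynomials $P_j$ through
\begin{equation}\label{eq:P}
\sum_{j\ge0}P_j(x)u^j=\frac1{1-ux+c(u)}.
\end{equation}
Given degrees $n_1,\dots,n_k$, let $\mathcal P_j$ be the polynomials of \cite{LZ}. They correspond to
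\[
c(u)=u^2-a_4u^4+\one_{\{\beta=1,\ d\ge2\}}\,\mathsf a_{n_1+\dots+n_k}(u),
\]
where
\begin{equation}\label{eq:aR}
\mathsf a_R(u)=\sum_{l=3}^R\ \sum_{\zeta\in\mathcal C_l}u^{2l}
\prod_{i=1}^{l}S_{e_i}\prod_{i=2}^{2l}(1-u^2S_{e_i}).
\end{equation}
Here $e_1,\dots,e_{2l}$ are the steps of the closed walk $\zeta$ traversed twice. The set
$\mathcal C_l$ consists of the closed walks of length $l$ from $0$ whose double traversal does not
backtrack and does not begin with a shorter double traversal. The limits
$\phi^{\rm sub}$ and $T^{\rm crit}$ below are the convergent series of Definition~\ref{def:limits}.

\begin{theorem}[\textbf{Subcritical regime}]\label{thm:sub}
Let $d\le3$ and $1\ll W\ll L^{1-d/6}$. Put $\ell=W^{2d/(6-d)}$ and $n_i=\lfloor t_i\ell\rfloor$
with fixed $t_1,\dots,t_k>0$. Then
\[
\E\prod_{i=1}^k\frac{\tr\mathcal P_{n_i}(H)}{n_i}
=\Big(\frac N{\ell^3}\Big)^k\Big(\prod_{i=1}^k\one_{\{n_i\text{ even}\}}\,\phi^{\rm sub}(t_i)+o(1)\Big).
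\]
\end{theorem}

\begin{theorem}[\textbf{Critical regime}]\label{thm:crit}
Let $d\le3$, $L\to\infty$ and $W/L^{1-d/6}\to\gamma\in(0,\infty)$. Put $\ell=(L/W)^2$ and
$n_i=\lfloor t_i\ell\rfloor$ with fixed $t_1,\dots,t_k>0$. Then
\[
\E\prod_{i=1}^k\frac{\tr\mathcal P_{n_i}(H)}{n_i}
=\sum_{\Pi}\prod_{B\in\Pi}\one_{\{\sum_{i\in B}n_i\text{ even}\}}\,T^{\rm crit}\big((t_i)_{i\in B}\big)+o(1),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,k\}$.
\end{theorem}

\begin{remark}
These are Theorems 1.2--1.4 of \cite{LZ}, where $W\gg L^{1/3+\epsilon}$ is assumed for $d\ge4$.
Three details differ from the printed statements.
\begin{itemize}
\item For $\beta=1$ the correction added to $\lambda_i-2$ is printed as
$A(1)=W^d(-a_4+\mathsf a_R(1))$, with $R=(L/W)^2$. The proof there (see Lemma B.3) uses
$-W^{-d}A(1)$. By \eqref{eq:aRbound} below, this equals $-\Delta+o(N^{-2/3})$.
\item Our $\phi^{\rm sub}$ includes a Gaussian normalization $f(0)^h$ that is missing from
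\cite[Definition 4.1]{LZ}.
\item In Theorem~\ref{thm:crit} the parity condition has to be imposed on each block.
\end{itemize}
\end{remark}

\subsection{Key ideas for proofs}

The scheme of polynomials, walks and diagrams comes from \cite{FS,Sod}. The idea of discarding
walks that run twice around a short loop, and of compensating for this in $c(u)$, is due to
\cite{LZ}. We carry out three steps differently.

\begin{itemize}
\item[(i)] \textbf{An expansion without remainder.}
In \cite{LZ}, following \cite{EK}, $\mathcal P_j(H)$ is a sum over good walks plus products of
several kinds of random error matrices, each of which needs its own diagrams. We let the
coefficient of a good walk depend on the walk. The expansion is then exact
(Lemma~\ref{lem:identity}), and a single Gr\"onwall estimate controls its deterministic
coefficients. This handles the fourth moment and the tadpoles together. When only backtracks
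are discarded, the identity is the classical non-backtracking expansion weighted by Green
functions of the covering tree \cite{FTS,Ana}.

\item[(ii)] \textbf{Power counting by depth-first search.}
Bounding a diagram by deleting the edges outside a spanning tree is standard, and so is keeping
the shortest edges \cite{Hepp,LZ,LZ2}. A depth-first search tree \cite{Tar} splits the edges into
bundles such that \emph{any} choice of one edge per bundle is a spanning tree. The sum over
edge lengths therefore factorizes (Lemma~\ref{lem:power}), for vertices of any degree. This
replaces the convergence theory of Feynman integrals, Hall's theorem and the vertex splitting
used in \cite{LZ}.

\item[(iii)] \textbf{Ordinary Chebyshev polynomials suffice for universality.}
The expansion is stable enough to apply to $U_j(H/2\sqrt{1+\Delta})$, so no asymptotics of
modified polynomials are needed. As in \cite{LZ} we test with powers of $U_m/(m+1)$, but we
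expand them linearly in the $U_j$, which avoids diagrams with several tails per face. Letting
the power grow turns them into the Laplace transforms of \cite{Sos}.
\end{itemize}

No result of \cite{LZ,LZ1,LZ2} is used. From random matrix theory we need only edge universality
for Wigner matrices and the formulas for the Airy correlation functions. They are stated in
Section~\ref{sec:proofs} and Appendix~\ref{app:cont}.

\subsection{Structure of the paper}

Section~\ref{sec:moments} expands polynomials over reduced walks and passes to diagrams.
Section~\ref{sec:diagrams} bounds the diagrams, and Section~\ref{sec:conv} proves the three
theorems. Section~\ref{sec:remarks} contains closing remarks. Appendix~\ref{app:rw} collects the
random walk estimates, and Appendix~\ref{app:cont} proves a continuity theorem.

\textbf{Notation.} Constants $C,c>0$ may depend on $d$, $\Sigma$, the number $k$ of traces and
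other fixed parameters. We write $a\ll b$ for $a=o(b)$, and $Q(x)=x^T\Sigma x$. The Chebyshev
polynomials are $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$.

\section{Method of polynomial moments}\label{sec:moments}

In Sections~\ref{sec:moments} and~\ref{sec:diagrams}, $S$ is either \eqref{eq:S} or the flat
profile $S_{xy}=1/N$. Both are stochastic, translation invariant and positive semidefinite
(Appendix~\ref{app:rw}). Hence, for $w\ge1$,
\begin{equation}\label{eq:pw}
(S^w)_{xy}\le p_w,\qquad 1/N\le p_{w+1}\le p_w .
\end{equation}
We fix a degree bound $n\to\infty$ and an integer cutoff $2\le R\le n$, with $R=2$ if $\beta=2$. Put
\[
\tau=\sum_{1\le w\le n}p_w,\qquad b(m)=\sum_{1\le w\le m}wp_w,\qquad b=b(n).
\]

\begin{definition}\label{def:adm}
The pair $(n,R)$ is \emph{admissible} if $n\tau\to0$ and, uniformly in $m\le n$,
\begin{equation}\label{eq:adm}
n\,b(m)+\one_{\beta=1}\,n^2\sum_{R<w\le m}p_w\le C\sqrt{m/n}+o(1).
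\end{equation}
\end{definition}

We assume admissibility in both sections. Lemma~\ref{lem:adm} checks it in each regime. It implies
\[
p_1\le\tau\le b=O(1/n),\qquad b\tau=o(n^{-2}),\qquad n^3=O(N).
\]

\subsection{Polynomial moments and reduced walks}

A \emph{walk} $\omega=(x_0,\dots,x_m)$ is a sequence of sites, of length $|\omega|=m$. Its
\emph{steps} $(x_{i-1},x_i)$ may be diagonal. Let $H_\omega$ and $S_\omega$ be the products of the
entries of $H$ and $S$ along the steps, and let $\omega^{(i)}=(x_0,\dots,x_i)$. Concatenation is
written as a product. A \emph{cycle} is a closed walk of length $l\ge3$ that visits $l$ distinct sites.

Let $q_l$ be the total $S$-weight of the closed walks of length $l\ge3$ from a given site that are
not cycles. Such a walk splits into two closed walks, so $q_l\le l\sum_{j=1}^{l-1}p_jp_{l-j}$ and
\begin{equation}\label{eq:q}
\sum_{3\le l\le n}q_l\le2b\tau=o(n^{-2}).
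\end{equation}

\begin{definition}
A \emph{pattern} is either a backtrack $(x,y,x)$, with $y=x$ allowed, or a doubled cycle
$\zeta\zeta$ with $|\zeta|\le R$. A walk is \emph{reduced} if no block of consecutive steps forms
a pattern. Let $(V_j)_{xy}$ be the sum of $H_\omega$ over reduced walks of length $j$ from $x$ to $y$.
\end{definition}

We use three facts about patterns.
\begin{itemize}
\item[(P1)] A pattern $\chi$ is closed and $H_\chi$ is deterministic. It equals $S_{xy}$ for a
backtrack and $S_\zeta$ for a doubled cycle. (Doubled cycles occur only if $\beta=1$.)
\item[(P2)] A walk ends in at most one pattern. Indeed, if it ends in $\zeta\zeta$, then its last
two steps are not a backtrack, and $|\zeta|$ is the time since the previous visit to its endpoint.
\item[(P3)] If a walk $s$ has visited its endpoint before, call the step that followed the latest
such visit the \emph{echo} of $s$. If $s$ ends in the first $j$ steps of a doubled cycle
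$\zeta\zeta$, with $|\zeta|\le j<2|\zeta|$, then the next step of $\zeta\zeta$ is the echo of $s$.
\end{itemize}

For a family $g=(g_s)$ of power series in $u$, put
\[
g_i^*=\sup_s\big|[u^i]g_s\big|,\qquad \|g\|_j=\sum_{i\le j}g_i^*,\qquad \|g\|=\|g\|_n .
\]
These seminorms are submultiplicative. The main result of this section is the following.

\begin{proposition}\label{prop:exp}
Define $P_j$ by \eqref{eq:P}, where
\begin{equation}\label{eq:c}
c(u)=u^2-a_4u^4+\sum_{l=3}^Rp_lu^{2l}+(1-u^2)r(u)+\tilde r(u),\qquad
\|r\|=o(n^{-1}),\quad\|\tilde r\|=o(n^{-2}).
\end{equation}
There are deterministic numbers $\kappa_j(\omega)$ and $\varepsilon_i\ge0$, with
$\sum_{i\le n}\varepsilon_i=o(1)$, such that for $j\le n$
\begin{equation}\label{eq:exp}
P_j(H)_{xy}=\sum_{\substack{\omega:\,x\to y\text{ reduced}\\|\omega|\le j}}\kappa_j(\omega)H_\omega,
\qquad\big|\kappa_j(\omega)-\one_{|\omega|=j}\big|\le\varepsilon_{j-|\omega|}.
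\end{equation}
Walks of length zero have a common coefficient $\kappa_j$, and $\sum_{j=1}^n|\kappa_j|=o(n^{-1})$.
If $r=0$, then also $\max_{1\le j\le n}|\kappa_j|=o(n^{-2})$.
\end{proposition}

For every reduced walk $s$, including those of length zero, define a formal power series $\xi_s$ by
\begin{equation}\label{eq:xi}
\frac1{\xi_s}=1+c(u)-\sum_\chi H_\chi\,u^{|\chi|}\prod_{i=1}^{|\chi|-1}\xi_{s\chi^{(i)}}.
\end{equation}
The sum is over the patterns $\chi$ that start at the endpoint of $s$ and for which
$s\chi^{(|\chi|-1)}$ is reduced. Since $|\chi|\ge2$, this determines the coefficients by induction
on the degree. They are deterministic by (P1), and the constant term is $1$.

\begin{lemma}\label{lem:identity}
Let $\Xi_\omega=\prod_{i=0}^{|\omega|}\xi_{\omega^{(i)}}$. As formal power series,
\[
\big(1+c(u)-uH\big)^{-1}_{xy}=\sum_{\omega:\,x\to y\text{ reduced}}u^{|\omega|}H_\omega\,\Xi_\omega .
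\]
\end{lemma}

\begin{proof}
Call the matrix on the right $K$. Multiplying $K$ by $uH$ appends a step to each reduced walk.
If the new walk $s$ is reduced, it contributes $u^{|s|}H_s\Xi_s/\xi_s$, and each reduced $s$ of
positive length arises once in this way.

Otherwise, by (P2), the new walk is $s\chi$ for a unique pattern $\chi$, and $\chi$ appears in
\eqref{eq:xi} for $s$. It contributes $u^{|s|}H_s\Xi_s$ times the corresponding term of that sum.
Summing over $\chi$ gives $u^{|s|}H_s\Xi_s(1+c-1/\xi_s)$.

The terms containing $1/\xi_s$ cancel unless $|s|=0$, and in that case $\Xi_s/\xi_s=1$. Thus
$K\,uH=(1+c)K-I$.
\end{proof}

\begin{lemma}\label{lem:xi}
Under \eqref{eq:c} we have $\|\xi-1\|=o(n^{-1})$. If $r=0$ and $|s|=0$, then the coefficients of
$\xi_s-1$ up to degree $n$ are uniformly $o(n^{-2})$.
\end{lemma}

\begin{proof}
Put $\eta_s=1/\xi_s-1$. Equation \eqref{eq:xi} reads
\begin{equation}\label{eq:eta}
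\eta_s=c-u^2{\sum_e}'S_e\,\xi_{se}
-{\sum_\zeta}'S_\zeta\,u^{2|\zeta|}\prod_{i=1}^{2|\zeta|-1}\xi_{s(\zeta\zeta)^{(i)}}.
\end{equation}
The primes restrict the sums to the steps $e$, and the cycles $\zeta$, whose patterns appear in
\eqref{eq:xi}.

\textbf{Step 1: the omitted terms.} Let $B_s=1-\sum_e'S_e$. By (P3), only the reverse of the last
step of $s$ and the echo of $s$ can be omitted. So $0\le B_s\le2p_1$.

Next, $B_{se}=S_e$ unless $se$ is one step short of completing a doubled cycle. In that case $e$
is the echo of $s$, again by (P3). Therefore
\begin{equation}\label{eq:B}
{\sum_e}'S_eB_{se}=a_4+O(p_1^2).
\end{equation}

Now suppose that a cycle $\zeta$ of length $l\le R$ is omitted. Then some pattern in
$s\zeta\zeta$ contains both the last step of $s$ and the first step of $\zeta$. There are three cases.
\begin{itemize}
\item The pattern is a backtrack. Then $\zeta$ starts with the reverse of the last step of $s$.
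\item It is $\zeta'\zeta'$, with at least $|\zeta'|$ steps in $s$. Then $\zeta$ starts with the
echo of $s$.
\item It is $\zeta'\zeta'$, with fewer than $|\zeta'|$ steps in $s$. Then the second copy of
$\zeta'$ lies in $\zeta\zeta$, so $|\zeta'|=l$. Hence $\zeta$ ends with the last step of $s$.
\end{itemize}
In each case the first or last step of $\zeta$ is prescribed. It follows that
\begin{equation}\label{eq:omit}
0\le p_l-{\sum_{|\zeta|=l}}'S_\zeta\le q_l+3p_1p_{l-1}.
\end{equation}
By \eqref{eq:q}, the sum of these bounds over $l$ is $O(b\tau)=o(n^{-2})$.

\textbf{Step 2: Gr\"onwall's inequality.} Let $z_j=\|\eta\|_j$, so that $z_0=0$. Let $j\le n$ and
assume $z_{j-1}\le1/n$. In the seminorm $\|\cdot\|_{j-1}$ we have $\xi=1-\eta+O(z_{j-1}^2)$, and a
product of at most $2l\le2n$ factors $\xi$ equals $1+O(lz_{j-1})$. Both sums in \eqref{eq:eta} carry
a factor $u^2$. So \eqref{eq:c} and \eqref{eq:omit} give, in the seminorm $\|\cdot\|_j$,
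\[
\eta_s=u^2B_s-a_4u^4+(1-u^2)r+u^2{\sum_e}'S_e\,\eta_{se}+O(z_{j-1}^2+bz_{j-1})+o(n^{-2}).
\]
Substitute $\eta_s=u^2B_s+r+\rho_s$. By \eqref{eq:B} the term $a_4u^4$ cancels up to $O(p_1^2)$.
The terms in $r$ cancel up to $O(p_1\|r\|)$. What remains is
\[
\rho_s=u^2{\sum_e}'S_e\,\rho_{se}+\delta_s,\qquad\|\delta\|_j\le\frac Cn z_{j-1}+o(n^{-2}).
\]
Since $\sum'_eS_e\le1$, we have $\rho_i^*\le\rho_{i-2}^*+\delta_i^*$, and hence
$\rho_j^*\le\|\delta\|_j$. Consequently
\[
z_j\le2p_1+\|r\|+\sum_{i\le j}\rho_i^*\le o(n^{-1})+\frac Cn\sum_{i<j}z_i .
\]
Gr\"onwall's inequality gives $z_j\le\ee^C\,o(n^{-1})$, uniformly in $j$. This closes the
induction and also shows that $\rho_j^*=o(n^{-2})$.

Finally, $\xi-1=-\eta+O(\|\eta\|^2)$, and $\eta_s=\rho_s$ when $r=0$ and $|s|=0$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By Lemma~\ref{lem:identity} we may take $\kappa_j(\omega)=[u^{j-|\omega|}]\Xi_\omega$. For
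$|\omega|\le n$, the coefficients of $\Xi_\omega-1$ up to degree $n$ are dominated by the coefficients
$\varepsilon_i$ of $\big(1+\sum_{i\le n}(\xi-1)_i^*u^i\big)^{n+1}-1$. Their sum is
$(1+o(1/n))^{n+1}-1=o(1)$. If $|\omega|=0$, then $\Xi_\omega=\xi_\omega$. This series does not depend
on the site, by translation invariance, and Lemma~\ref{lem:xi} applies to it.
\end{proof}

\subsection{Reduction to diagrams}

For positive integers $n_1,\dots,n_k$ with sum at most $n$, put
\[
\cM=\cM(n_1,\dots,n_k)=\E\prod_{i=1}^k\tr V_{n_i}.
\]
We organize this sum by the diagrams of \cite{FS}, described through polygon gluings as in \cite{Oko}.

\begin{definition}
A \emph{map} is obtained from $k$ numbered oriented polygons, called faces, each with a marked
corner, by gluing the sides in pairs. For $\beta=2$, glued sides must have opposite directions.
A \emph{diagram} $\Gamma=(V,E)$ is a map whose marked corners are leaves and whose other vertices
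have degree at least $3$. It is \emph{typical} if these degrees all equal $3$.

The $k$ edges at the leaves are \emph{tails}, and the other edges are \emph{inner}. A loop at a
vertex of degree $3$ is a \emph{tadpole}. Let $m_i(e)\in\{0,1,2\}$ be the number of times face $i$
runs along $e$. A \emph{weight} is a function $w:E\to\Z_{\ge0}$, positive on inner edges, with
$\sum_em_i(e)w_e=n_i$ for all $i$.
\end{definition}

The weight of a tail is determined by the inner weights, and $\sum_ew_e\le n/2$. Every component
of a diagram contains a loop or a longer circuit, since a tree has one face and at least two leaves.

At the vertex of a tadpole, one corner lies between the two ends of the loop. The face through that
corner runs around the loop twice in succession, in the same direction. In particular there are no
tadpoles when $\beta=2$.

Let $\Gamma_w$ be the map obtained by dividing each edge $e$ into $w_e$ edges and contracting the
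tails of weight zero. A \emph{labeling} assigns a site to each vertex of $\Gamma_w$. Its value is
the product of the entries of $S$ over the edges. The total value of all labelings is
\[
A(\Gamma,w)=\sum_{x\in\Lambda_L^V}\ \prod_{e=\{a,a'\}\in E}(S^{w_e})_{x_ax_{a'}}.
\]
Let $A^-(\Gamma,w)$ be the total value of the injective labelings. Let $A^+(\Gamma,w)$ be the total
value of the labelings in which no tadpole has weight at most $2$ or is sent to a cycle of length
at most $R$.

\begin{lemma}\label{lem:sandwich}
We have
\[
{\sum_{\Gamma,w}}^{*}A^-(\Gamma,w)\le\cM\le\sum_{\Gamma,w}A^+(\Gamma,w).
\]
The starred sum is over typical diagrams, with $w_e\ge3$ on inner edges and $w_e>R$ on tadpoles.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_k$ be closed walks. If their steps can be paired so that paired steps
are opposite (or, for $\beta=1$, opposite or equal), then
$\E\prod H_{\omega_i}=\prod S_{\omega_i}^{1/2}$. Otherwise the expectation is zero. A pairing glues
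$k$ polygons into a map, and the walks become a labeling of its vertices with value
$\E\prod H_{\omega_i}$.

If the walks are reduced, only marked corners can be leaves, since any other leaf gives a backtrack.
Attach a tail of weight zero in each marked corner that is not a leaf. Then erase the vertices of
degree $2$, recording the lengths as weights. This shows that the map is $\Gamma_w$ for a unique
pair $(\Gamma,w)$. A tadpole is traversed twice in succession, so the labeling is counted in $A^+$.
This proves the upper bound.

Conversely, take a pair in the starred sum and an injective labeling. As $\Gamma_w$ is a simple
graph, the resulting walks do not backtrack and use each of their edges exactly twice. They
therefore determine the pairing, the pair $(\Gamma,w)$ and the labeling.

It remains to exclude doubled cycles of length at most $R$. At a vertex of degree $3$, a corner is
determined by its two half-edges, and each corner is used once. So a cycle traversed twice in
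succession has no such vertex except its starting point. It is then a tadpole, of length greater
than $R$.
\end{proof}

\section{Diagram functions and bounds}\label{sec:diagrams}

\subsection{Diagram functions}

The \emph{diagram function} of $\Gamma$ is $F_\Gamma=\sum_wA^+(\Gamma,w)$. It factorizes over
components. The \emph{rank} of a connected diagram is $h=|E|-|V|+1\ge1$.

Given $h_0\ge1$ and $0<\epsilon<1$, let $\cM_{h_0,\epsilon}$ be the sum of $A(\Gamma,w)$ over
typical diagrams whose components have rank at most $h_0$, and over weights with
$w_e\ge\epsilon n$ on inner edges and $w_e>R$ on tadpoles. The result of this section is proved at its end.

\begin{theorem}\label{thm:diag}
Uniformly in positive $n_1,\dots,n_k$ with sum at most $n$, we have $0\le\cM\le C(N/n^2)^k$ and
\[
|\cM-\cM_{h_0,\epsilon}|\le\big(C2^{-h_0}+C_{h_0}\epsilon^{1/4}+o(1)\big)(N/n^2)^k .
\]
\end{theorem}

\subsection{Upper bounds for diagram functions}

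Consider a connected diagram with $k$ faces and rank $h$. Let $V^\circ$ be its set of non-leaf
vertices, and let $D=\sum_{a\in V^\circ}(\deg a-3)$. Comparing $2|E|=k+3|V^\circ|+D$ with
$|E|=|V^\circ|+k-1+h$ gives
\begin{equation}\label{eq:euler}
|V^\circ|=2h+k-2-D,\qquad|E|=3h+2k-3-D.
\end{equation}

\begin{lemma}\label{lem:count}
There are at most $(Ch)^h$ connected diagrams with $k$ faces and rank $h$.
\end{lemma}

\begin{proof}
Cut the $h$ edges outside a spanning tree at their midpoints. This leaves a plane tree, rooted at
the first leaf, with at most $4h+2k$ edges. There are at most $C^h$ such trees. To recover the
diagram, choose $2h$ of the leaves, match them in one of at most $(2h)^h$ ways, decide for each
pair whether to join it with a twist, and number and orient the faces.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\Gamma$ be connected, with $k$ faces and rank $h$.
\begin{itemize}
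\item[(i)] Uniformly in $\Gamma$, we have $F_\Gamma\le Nn^{k-3}h^{-h}\big(Ch^{-1/4}+o(1)\big)^h$.
\item[(ii)] If $\Gamma$ is fixed and not typical, then $F_\Gamma=o(Nn^{k-3})$.
\item[(iii)] If $\Gamma$ is fixed and typical, then the weights with $w_e<\epsilon n$ on some inner
edge, or $w_e\le R$ on some tadpole, contribute at most
$(C_\Gamma\epsilon^{1/4}+o(1))Nn^{k-3}$ to $F_\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $h\le n$, since otherwise there is no weight.

\textbf{Step 1: bundles.} Take a depth-first search tree rooted at a leaf. Its basic property is
that every edge of $\Gamma$ other than a loop joins a vertex to one of its descendants. For a vertex
$a$ with a child $a'$, the corresponding \emph{bundle} is the set of edges joining $a$ to $a'$ or to
a descendant of $a'$. The $|V|-1$ bundles partition the edges that are not loops. Each tail is a
bundle by itself.

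Keep one edge from each bundle, chosen arbitrarily. By induction from the leaves, the kept edges
connect each vertex with all its descendants. So they form a spanning tree.

We keep an edge of least weight in each bundle. For each deleted edge, use
$(S^{w_e})_{xy}\le p_{w_e}$. The sum over the labels of the remaining tree equals $N$. Hence
\begin{equation}\label{eq:tree}
A^+(\Gamma,w)\le N\prod_{e\text{ deleted}}p_{w_e}.
\end{equation}
For a tadpole, the definition of $A^+$ lets us replace the factor $p_{w_e}$ by $0$ if $w_e\le2$, and
by $q_{w_e}$ if $3\le w_e\le R$.

\textbf{Step 2: summing over weights.} Multiply \eqref{eq:tree} by
$\ee^h\prod_{e\text{ inner}}\ee^{-hw_e/n}\ge1$ and sum each inner weight freely over $1,\dots,n$.
The sum factorizes over bundles and loops, with the following bounds.
\begin{itemize}
\item An inner bundle of size $1$ gives $n/h$.
\item A bundle of size $j\ge2$ gives $j\,b_h\tau^{j-2}$, where $b_h=\sum_{w\le n}wp_w\ee^{-hw/n}$.
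Indeed, there are $j$ choices for the kept edge. If a given deleted edge has weight $w$, then the
kept edge has at most $w$ possible weights.
\item A loop that is not a tadpole gives $\tau$.
\item A tadpole gives $\tilde\tau=\sum_{3\le w\le R}q_w+\sum_{R<w\le n}p_w$. Since $\beta=1$ in this
case, $\tilde\tau=O(n^{-2})$ by \eqref{eq:q} and \eqref{eq:adm}.
\end{itemize}

\textbf{Step 3: counting the factors.} Let $I$ be the number of inner bundles of size $1$, let $J$
be the number of larger bundles, and let $T$ be the number of tadpoles. Let $X$ be the total exponent
of $\tau$ in Step 2. Counting deleted edges gives $h=J+X+T$. Counting bundles gives
$|V^\circ|=I+J+1$. So by \eqref{eq:euler},
\[
I=(k-3)+J+X+2T-(D-X).
\]

We claim that $X\le D$. Suppose that $a\in V^\circ$ carries $i$ loops that are not tadpoles, and
that its bundles of size at least $2$ have sizes $j_1,j_2,\dots$. It contributes
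$i+\sum(j_\nu-2)$ to $X$. Counting also the edge to its parent, $\deg a\ge1+2i+\sum j_\nu$. Its
contribution is thus at most $\deg a-3$ if there is such a bundle or if $i\ge2$. The same is true in
the remaining cases, because $\deg a\ge3$ always, and $\deg a\ge4$ when $i=1$. This proves the claim.

The product of the bundle sizes is at most $2^{|E|}\le C^h$. Collecting the factors, we get
\begin{equation}\label{eq:master}
F_\Gamma\le C^hh^{-h}\,Nn^{k-3}\,(nb_h)^J\,(n\tau)^X
\Big(\frac{n^2\tilde\tau}h\Big)^T\Big(\frac hn\Big)^{D-X}.
\end{equation}

\textbf{Step 4: conclusion.} By \eqref{eq:adm},
\[
nb_h\le nb(n/\sqrt h)+\ee^{-\sqrt h}\,nb\le Ch^{-1/4}+o(1).
\]
The same bound holds for $n\tau$ and $n^2\tilde\tau/h$. As $J+X+T=h$, this proves (i).

If $\Gamma$ is not typical, then $D\ge1$. So $X\ge1$ or $D-X\ge1$, and \eqref{eq:master} gives (ii).

In (iii) we have $X=D=0$. The factors in Step 2 are $O(n)$ for a single edge, $O(1/n)$ for a bundle
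of two edges, and $O(n^{-2})$ for a tadpole. The restriction on $w_e$ replaces one of them by,
respectively,
\[
\epsilon n,\qquad
2\sum_{w\le n}\min(w,\epsilon n)\,p_w\le2b(\sqrt\epsilon\,n)+2\sqrt\epsilon\,b,\qquad
\sum_{3\le w\le R}q_w+\sum_{R<w\le\epsilon n}p_w .
\]
By \eqref{eq:adm} and \eqref{eq:q}, each of these gains a factor $C\epsilon^{1/4}+o(1)$.
\end{proof}

\subsection{Asymptotics for typical diagrams}

\begin{lemma}\label{lem:inj}
Fix $\epsilon>0$ and a typical diagram $\Gamma$ with $k$ faces, not necessarily connected. The sum
of $A(\Gamma,w)-A^-(\Gamma,w)$ over weights with $w_e\ge\epsilon n$ on inner edges is $o((N/n^2)^k)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $g$ components and total rank $h$. Fix distinct vertices $a,a'$ of $\Gamma_w$.
Each of the $h$ edges outside a spanning forest of $\Gamma$ contains a segment of length
$m\ge\epsilon n/3$ that has neither $a$ nor $a'$ in its interior. Summing over the interior labels of
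this segment gives at most $p_m\le2b/m^2=O_\epsilon(n^{-3})$, by \eqref{eq:pw}.

Deleting these segments leaves a forest with $g$ components. If $a$ and $a'$ are at distance $j$ in
it, its labelings with $x_a=x_{a'}$ have total value $N^gp_j$. If they lie in different components,
the total value is $N^{g-1}$.

Distances in the forest are at least those in $\Gamma_w$, and $p_j$ is non-increasing. Moreover,
$\Gamma_w$ has at most $n$ vertices, and $O(1)$ of them lie at a given distance from $a$. A union
bound over $a,a'$ therefore gives
\[
A-A^-\le C_\epsilon\,n^{-3h}N^g\,(n\tau+n^2/N)=o(n^{-3h}N^g).
\]
By \eqref{eq:euler} there are at most $n^{3h-3g+k}$ weights. The sum is thus $o((N/n^3)^gn^k)$.
This suffices, since $g\le k$ and $n^3=O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By Lemmas~\ref{lem:count} and~\ref{lem:power}(i), the connected diagrams with $k'$ faces and rank $h$
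contribute at most $Nn^{k'-3}(Ch^{-1/4}+o(1))^h$ in total. Hence all ranks together contribute at
most $CNn^{k'-3}$, and the ranks above $h_0$ contribute at most $C2^{-h_0}Nn^{k'-3}$. Multiplying
over $g$ components gives the order $(N/n^3)^gn^k\le C(N/n^2)^k$. With Lemma~\ref{lem:sandwich},
this proves the first claim.

Only finitely many diagrams have all ranks at most $h_0$. Parts (ii) and (iii) of
Lemma~\ref{lem:power} reduce their contribution to $\cM_{h_0,\epsilon}$, within the stated error.
This bounds $\cM$ from above. Lemmas~\ref{lem:sandwich} and~\ref{lem:inj} give
$\cM\ge\cM_{h_0,\epsilon}-o((N/n^2)^k)$.
\end{proof}

\begin{corollary}\label{cor:Y}
In the setting of Proposition~\ref{prop:exp}, put $Y_j=\tr P_j(H)-N\kappa_j$. Then, uniformly in
positive $n_1,\dots,n_k$ with sum at most $n$,
\[
\E\prod_{i=1}^kY_{n_i}=\cM(n_1,\dots,n_k)+o\big((N/n^2)^k\big).
\]
\end{corollary}

\begin{proof}
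Insert \eqref{eq:exp}. Only closed walks of positive length occur in $Y_j$, and every
$\E\prod H_{\omega_i}$ is nonnegative. So the difference is at most
$\big((1+\sum_j\varepsilon_j)^k-1\big)\max_{1\le j_i\le n_i}\cM(j_1,\dots,j_k)$ in absolute value.
Now apply Theorem~\ref{thm:diag}.
\end{proof}

\section{Diagram expansion and convergence}\label{sec:conv}

\subsection{Limits of the diagram sums}

Let $\Gamma$ be a connected typical diagram of rank $h$, with its edges oriented arbitrarily. A
\emph{flow} assigns a vector $v_e$ to each edge, with zero net flux at each vertex. Flows vanish on
tails, and they are parametrized by their values on the $h$ edges outside a spanning tree.

\begin{definition}\label{def:limits}
For positive numbers $\alpha_e$ indexed by the inner edges, put
\[
\Theta_\Gamma(\alpha)=\sum_{\Z^d\text{-valued flows }v}\exp\Big(-2\pi^2\sum_e\alpha_eQ(v_e)\Big),
\qquad
\mathcal U_\Gamma(\alpha)=\sum_{\text{spanning trees }\mathcal T}\ \prod_{e\notin\mathcal T}\alpha_e .
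\]
Let $\Omega_\Gamma(t)$ be the set of $\alpha$ with $\sum_{e\text{ inner}}m_i(e)\alpha_e\le t_i$ for
all $i$. Let $\mathscr G_k$ be the set of connected typical diagrams with $k$ faces, excluding those
with a tadpole if $d\ge2$. Define
\begin{align*}
\phi^{\rm sub}(t)&=\frac1t\sum_{\Gamma\in\mathscr G_1}f(0)^h
\int_{\Omega_\Gamma(t)}\mathcal U_\Gamma(\alpha)^{-d/2}\,d\alpha,\\
T^{\rm crit}(t_1,\dots,t_k)&=\frac{2^{1-k}}{t_1\cdots t_k}\sum_{\Gamma\in\mathscr G_k}\gamma^{-6(h-1)}
\int_{\Omega_\Gamma(t)}\Theta_\Gamma(\alpha)\,d\alpha .
\end{align*}
\end{definition}

By Fourier expansion, $\Theta_\Gamma$ is the integral over vertex positions of a product of heat
kernels on the unit torus. That is the form used in \cite{LZ}.

\subsection{Asymptotics for polynomial statistics}

Call a sequence of real polynomials $g=g_N$ a \emph{test polynomial} if
\[
\deg g=O(N^{1/3}),\qquad\int_{-1}^1|g(x)|\sqrt{1-x^2}\,dx=O(1/N).
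\]
Let $H^\circ$ be the unimodular matrix with the flat profile, and put $E_*=2\sqrt{1+\Delta}$.

\begin{proposition}\label{prop:compare}
Assume \eqref{eq:sup}. For test polynomials $g_1,\dots,g_k$, the moments
$\E\prod_i\tr g_i(H/E_*)$ and $\E\prod_i\tr g_i(H^\circ/2)$ are bounded, and their difference tends to zero.
\end{proposition}

\begin{proof}
Choose $n\asymp N^{1/3}$ with $n\ge\sum_i\deg g_i$. Take $R=\lfloor(L/W)^2\rfloor$ if $\beta=1$, and
$R=2$ otherwise. By Lemma~\ref{lem:adm}, $(n,R)$ is admissible and $R=o(n)$.

Let $c(u)=(1+\Delta)u^2$, so that $P_j(H)=(1+\Delta)^{j/2}U_j(H/E_*)$. By \eqref{eq:Delta},
the identity in \eqref{eq:c} holds with $\tilde r=0$ and
\[
r(u)=-a_4u^2+\sum_{l=3}^Rp_l\,\frac{u^2-u^{2l}}{1-u^2}.
\]
Here $\|r\|\le b(R)=o(1/n)$ by \eqref{eq:adm}, so Proposition~\ref{prop:exp} applies. Also
$|\Delta|\le\tau=o(1/n)$, so $(1+\Delta)^{j/2}=1+o(1)$ uniformly in $j\le n$.

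Write a test polynomial as $g=\sum_j\hat g_jU_j$. Orthogonality and the bound $|U_j|\le j+1$ on
$[-1,1]$ give $|\hat g_j|\le C(j+1)/N$. Hence
\[
N\hat g_0=O(1),\qquad\sum_j|\hat g_j|=O(1/n),\qquad N\sum_{j\ge1}|\hat g_j\kappa_j|=o(1).
\]
It follows that
\[
\tr g(H/E_*)=N\hat g_0+o(1)+\sum_{j\ge1}(1+o(1))\,\hat g_jY_j ,
\]
where the $o(1)$ terms are deterministic. The same formula holds for $\tr g(H^\circ/2)$. There we take
$R=2$, $c(u)=u^2$, $r=0$ and $\tilde r=u^4/N$.

Since $N/n^2\asymp n$, Theorem~\ref{thm:diag} and Corollary~\ref{cor:Y} show that the moments are
bounded. It remains to show that $\cM(j_1,\dots,j_{k'})$ is the same for $H$ and $H^\circ$ up to
$o(n^{k'})$, uniformly, for each $k'\le k$.

Fix $h_0$ and $\epsilon$. Eventually $R<\epsilon n$, so $\cM_{h_0,\epsilon}$ involves the same pairs
$(\Gamma,w)$ for both matrices. A component of rank $h$ has $A=N^{1-h}$ for the flat profile. For the
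profile \eqref{eq:S} it has $A=(1+o(1))N^{1-h}$ by Lemma~\ref{lem:heat}(ii), because
$\epsilon nW^2/L^2\to\infty$. Now let $\epsilon\to0$ and then $h_0\to\infty$ in Theorem~\ref{thm:diag}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sup}--\ref{thm:crit}}\label{sec:proofs}

We use Soshnikov's theorem \cite{Sos} in the form of \cite[Theorem I.2.4]{FS}. Let $A$ be an
$N\times N$ Hermitian matrix whose entries are independent up to symmetry, symmetrically distributed
and uniformly subgaussian. Suppose that, off the diagonal, $\E|A_{xy}|^2=1$ and $\E A_{xy}^2=2-\beta$.
Then the points $N^{2/3}(\lambda_i(A/\sqrt N)-2)$ converge in distribution to the
$\mathrm{Airy}_\beta$ process. This applies to $H^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
By Proposition~\ref{prop:compare}, Theorem~\ref{thm:cont} applies to $H/E_*$ and $H^\circ/2$. It gives
the conclusion for the points $y_i=2N^{2/3}(\lambda_i/E_*-1)$. Since $\Delta=o(N^{-1/3})$, we have
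$E_*=2+\Delta+o(N^{-2/3})$. So the points $N^{2/3}(\lambda_i-2-\Delta)$ are the images of the $y_i$
under a deterministic affine map that tends to the identity.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:sub} and~\ref{thm:crit}]
Take $n=\sum_in_i\asymp\ell$. Let $R=n$ if $\beta=1$ and $d\ge2$, and let $R=2$ otherwise. This pair
is admissible by Lemma~\ref{lem:adm}.

The set $\mathcal C_l$ in \eqref{eq:aR} contains all cycles of length $l$ from $0$. So, whenever
$(n,R)$ is admissible, the sum of the absolute values of the coefficients of
$\mathsf a_R(u)-\sum_{l=3}^Rp_lu^{2l}$ is at most
\begin{equation}\label{eq:aRbound}
\sum_{l=3}^R\Big(q_l+p_l\big((1+p_1)^{2l}-1\big)\Big)=O(b\tau)=o(n^{-2}).
\end{equation}
Thus the polynomials $\mathcal P_j$ satisfy \eqref{eq:c} with $r=0$. Then $N\kappa_{n_i}=o(N/n^2)$,
and Corollary~\ref{cor:Y} gives
\[
\E\prod_i\tr\mathcal P_{n_i}(H)=\cM+o\big((N/n^2)^k\big).
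\]

We compute $\cM_{h_0,\epsilon}$. The condition on tadpoles removes all of them if $R=n$, and it is
eventually void if $R=2$. The sum therefore runs over partitions of the faces, with a diagram from
$\mathscr G_{|B|}$ on each block $B$, and it factorizes over the blocks.

Consider $\Gamma\in\mathscr G_{|B|}$ of rank $h$. By \eqref{eq:euler} it has $3h-3+|B|$ inner edges.
Their weights extend to the tails exactly when $n_i-\sum_{e\text{ inner}}m_i(e)w_e$ is even and
nonnegative for each $i\in B$. As $\Gamma$ is connected, the vectors $(m_i(e))_{i\in B}$ span, modulo
$2$, the vectors of even sum. So the parity conditions have no solution if $\sum_{i\in B}n_i$ is odd.
Otherwise they select a coset of a sublattice of index $2^{|B|-1}$. By Lemma~\ref{lem:heat}(ii), the
contribution of $\Gamma$ is
\begin{equation}\label{eq:riemann}
N^{1-h}\sum_w\Theta_\Gamma(\lambda w/\ell)+o(Nn^{|B|-3}),\qquad\lambda=\ell W^2/L^2 .
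\end{equation}
This is a Riemann sum over the part $\Omega^\epsilon$ of $\Omega_\Gamma$ on which every $\alpha_e$ is
at least $\epsilon(t_1+\dots+t_k)$.

\textbf{Critical regime.} Here $\lambda=1$ and $\ell^3/N\to\gamma^{-6}$. If $\sum_{i\in B}n_i$ is even,
then \eqref{eq:riemann} equals
\[
\ell^{|B|}\Big(2^{1-|B|}\gamma^{-6(h-1)}\int_{\Omega^\epsilon}\Theta_\Gamma(\alpha)\,d\alpha+o(1)\Big).
\]

\textbf{Subcritical regime.} Here $N/\ell^3\to\infty$. A diagram with $g$ components contributes
$O((N/n^3)^gn^k)$, so only the partition into singletons survives. Also $\lambda\to0$ and
$\lambda^{-d/2}=N/\ell^3$. Locally uniformly in $\alpha$,
\[
\lambda^{dh/2}\,\Theta_\Gamma(\lambda\alpha)\longrightarrow
\int_{(\mathbb R^d)^h}\exp\Big(-2\pi^2\sum_e\alpha_eQ(v_e)\Big)dv
=f(0)^h\,\mathcal U_\Gamma(\alpha)^{-d/2}.
\]
The last equality is Kirchhoff's theorem: the form $\sum_e\alpha_ev_e^2$ on the lattice of scalar
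integer flows has determinant $\mathcal U_\Gamma(\alpha)$. So for $B=\{i\}$ with $n_i$ even,
\eqref{eq:riemann} equals
\[
\frac N{\ell^2}\Big(f(0)^h\int_{\Omega^\epsilon}\mathcal U_\Gamma(\alpha)^{-d/2}\,d\alpha+o(1)\Big).
\]

In both regimes, divide by $\prod_in_i$. Let $\epsilon\to0$ and then $h_0\to\infty$ in
Theorem~\ref{thm:diag}. The diagram sums increase to the series of Definition~\ref{def:limits}. These
series are finite, because Lemmas~\ref{lem:count} and~\ref{lem:power}(i) bound the sums uniformly in
$h_0$ and $\epsilon$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

\begin{enumerate}
\item[\textbf{I.}] \textbf{Other profiles.} Sections~\ref{sec:moments} and~\ref{sec:diagrams} use
only that $S$ is symmetric, stochastic and translation invariant, together with \eqref{eq:pw} and
admissibility. The Gaussian form enters only through Appendix~\ref{app:rw}. The proof also shows that
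$\mathsf a_R(u)$ may be replaced by the simpler polynomial $\sum_{l=3}^Rp_lu^{2l}$.

\item[\textbf{II.}] \textbf{Limits of the method.} Unimodularity is needed for (P1). The condition
$n\tau\to0$ forces $W\gg L^{1/3}$ at the Airy scale. So the argument does not settle the questions in
\cite{LZ} about general entries or about narrower bands in high dimensions.

\begin{question}
Can a larger family of patterns extend Theorem~\ref{thm:sup} below $W=L^{1/3}$ when $d\ge5$?
\end{question}
\end{enumerate}

\appendix
\section{Random walks on the torus}\label{app:rw}

Let $S$ be the profile \eqref{eq:S}, with $W\to\infty$. Its eigenvalues are indexed by the frequencies
$\varphi\in\frac{2\pi}L\Z^d\cap[-\pi,\pi)^d$. By Poisson summation they are
\[
\hat S(\varphi)=\frac{\sum_{m\in\Z^d}\ee^{-W^2Q(\varphi+2\pi m)/2}}{\sum_{m\in\Z^d}\ee^{-W^2Q(2\pi m)/2}}
=\ee^{-W^2Q(\varphi)/2}+O(\ee^{-cW^2}).
\]
They are positive, and they are at most $1$ because $S$ is stochastic. This gives \eqref{eq:pw}. With a
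smaller $c$, it also gives
\begin{equation}\label{eq:Shat}
\hat S(\varphi)^w=\ee^{-wW^2Q(\varphi)/2}+O(\ee^{-cW^2}),\qquad 1\le w\le W^d .
\end{equation}

\begin{lemma}\label{lem:heat}
\begin{itemize}
\item[(i)] For $1\le w\le W^d$ we have $p_w\le C(N^{-1}+w^{-d/2}W^{-d})$.
\item[(ii)] Let $\Gamma$ be a fixed connected typical diagram of rank $h$. If all $w_e\le W^d$, then
\[
A(\Gamma,w)=N^{1-h}\,\Theta_\Gamma(wW^2/L^2)+O(N\ee^{-cW^2}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), insert \eqref{eq:Shat} in $p_w=N^{-1}\sum_\varphi\hat S(\varphi)^w$. The Gaussian sum is at most
$C(1+L/(W\sqrt w))^d$, and the error term is absorbed by $w^{-d/2}W^{-d}$.

For (ii), Fourier expansion gives $A(\Gamma,w)=N^{1-h}\sum\prod_e\hat S(\varphi_e)^{w_e}$. The sum is
over the $N^h$ flows of frequencies modulo $2\pi$. Insert \eqref{eq:Shat}. A flow with
$|\varphi_e|_\infty\ge1$ for some $e$ contributes $O(\ee^{-cW^2})$. The others are true flows with values
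in $\frac{2\pi}L\Z^d$, because all degrees are at most $3$. The remaining true flows have Gaussian sum
$O(N^h\ee^{-cW^2})$, and adding them completes the series $\Theta_\Gamma$.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $n\to\infty$. The pair $(n,R)$ is admissible in each of the following cases.
\begin{itemize}
\item[(a)] The profile is flat, $n\asymp N^{1/3}$ and $R=2$.
\item[(b)] Condition \eqref{eq:sup} holds, $n\asymp N^{1/3}$, and $R=\lfloor(L/W)^2\rfloor$ if $\beta=1$.
\item[(c)] We have $d\le3$ and $n\le C\min(N^{1/3},W^{2d/(6-d)})$. If $\beta=1$, then $R=2$ for $d=1$ and
$R=n$ for $d\ge2$.
\end{itemize}
In (b) we have $(L/W)^2=o(n)$. In (b) and (c) we have $n=o(W^d)$.
\end{lemma}

\begin{proof}
The last two claims follow directly from the assumptions, so Lemma~\ref{lem:heat}(i) applies for
$w\le n$. The term $1/N$ in that bound contributes $O(n^2/N)=o(1)$ to $n\tau$ and $O(m/n)$ to
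\eqref{eq:adm}. This also settles (a).

Now consider the term $w^{-d/2}W^{-d}$. If $d\le3$, then $W^{-d}\le Cn^{d/2-3}$ in both (b) and (c). So
this term contributes $O(n^{-1/2})$ to $n\tau$ and $O((m/n)^{2-d/2})$ to $nb(m)$. If $d\ge4$, it
contributes $O(nW^{-d}(1+\one_{d=4}\log n))$ to both, which is $o(1)$ by \eqref{eq:sup}.

It remains to bound $n^2\sum_{R<w\le m}p_w$ for $\beta=1$. In (b), $p_w\le C/N$ for $w>R$. In (c), the
sum is empty if $d\ge2$. If $d=1$, the second term contributes $O(n^2\sqrt m/W)=O(\sqrt{m/n})$.
\end{proof}

\section{The continuity theorem}\label{app:cont}

The correlation functions of the $\mathrm{Airy}_\beta$ process are determinants ($\beta=2$) or Pfaffians
($\beta=1$) built from the Airy function; see \cite{TW94,TW96} and \cite[Chapter 3]{AGZ}. By these
formulas and the asymptotics of $\mathrm{Ai}$, the $k$-point function is at most
\begin{equation}\label{eq:airy}
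C_k\prod_{i=1}^k(1+|y_i|)^{C_k}\exp\big(-(y_i)_+^{3/2}/C_k\big).
\end{equation}

\begin{theorem}\label{thm:cont}
Let $X_N$ and $X_N^\circ$ be random $N\times N$ Hermitian matrices, and rescale their eigenvalues by
$y=2N^{2/3}(x-1)$. Suppose that for every $k$ and all test polynomials $g_1,\dots,g_k$, the moments
$\E\prod_i\tr g_i(X_N)$ and $\E\prod_i\tr g_i(X_N^\circ)$ are bounded and their difference tends to zero.
Suppose also that the rescaled eigenvalues of $X_N^\circ$ converge in distribution to the
$\mathrm{Airy}_\beta$ process. Then the correlation functions of the rescaled eigenvalues of $X_N$
converge weakly to those of $\mathrm{Airy}_\beta$.
\end{theorem}

\begin{proof}
Let $\mu_N=\E(\sum_i\delta_{y_i})^{\otimes k}$ be the $k$-th moment measure for $X_N$. Define
$\mu_N^\circ$ in the same way for $X_N^\circ$, and $\nu$ for the Airy process. Correlation measures and
moment measures are finite linear combinations of each other's images under diagonal embeddings. So it
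suffices to prove that $\mu_N\to\nu$ vaguely for each $k$.

\textbf{Step 1: compactness.} For $t>0$, put $m=\lfloor tN^{1/3}\rfloor$ and $v=U_m/(m+1)$. Locally
uniformly in $y$,
\[
v(x)\to\psi(t^2y),\qquad\psi(y)=\frac{\sinh\sqrt y}{\sqrt y}.
\]
We also have
\begin{equation}\label{eq:v}
v(x)^2\le\min\Big(1,\frac1{m^2(1-x^2)}\Big)\quad(|x|<1),\qquad
|v(x)|\ge1+\frac{m(m+2)}3(|x|-1)\quad(|x|\ge1).
\end{equation}
The second bound is the tangent inequality at $x=1$, since $v$ is convex on $[1,\infty)$.

By the first bound, $v^K$ and $g=\frac{1+x}2v^K$ are test polynomials for even $K\ge4$. Thus
$\tr v^K\ge0$ has bounded moments of all orders, for both matrices. Taking $t$ small, we see that the
same holds for the number of points in any compact interval. Hence $\mu_N^\circ\to\nu$ vaguely, and every
subsequence of $\mu_N$ has a vague limit point $\mu$. We must show that $\mu=\nu$.

\textbf{Step 2: passing to the limit.} Let $K\ge6$ be even and $Y\ge1$. We claim that for large $N$,
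\[
|g(x)|\le\frac CY\big(v(x)^{K-2}+v(x)^{K+2}\big)\qquad\text{whenever }|y|\ge Y.
\]
Put $y'=2N^{2/3}(|x|-1)$. If $y'\le-Y$, then $v^2\le C/Y$ by \eqref{eq:v}. If $y'\ge Y$, then
$|v|\ge\max(|x|,cY)$, so $|g|\le|v|^{K+1}\le(C/Y)v^{K+2}$. In the remaining case,
$|1+x|\le YN^{-2/3}$. This proves the claim.

By H\"older's inequality, the eigenvalues with $|y|\ge Y$ contribute $O(1/Y)$ to any mixed moment of
such traces, for both matrices. Let $N\to\infty$ along the subsequence and then $Y\to\infty$. With
$t_i^2=6s_i/K$, we obtain for all $s_1,\dots,s_k>0$
\begin{equation}\label{eq:psi}
\int\prod_{i=1}^k\psi(6s_iy_i/K)^K\,d\mu=\int\prod_{i=1}^k\psi(6s_iy_i/K)^K\,d\nu .
\end{equation}

\textbf{Step 3: Laplace transforms.} As $K\to\infty$, we have $\psi(6sy/K)^K\to\ee^{sy}$. For $y\ge0$,
$\psi(y)\le\ee^{y/6}$. For $y\le0$, $\psi(y)^2\le(1+|y|/3)^{-1}$, because $\sin^{-2}z\ge z^{-2}+1/3$.
Hence, for a fixed integer $D\ge1$ and all even $K\ge2D$,
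\[
0\le\psi(6sy/K)^K\le\ee^{sy}\one_{y\ge0}+(1+s|y|/D)^{-D}\one_{y<0}\le C\,G_s(y),\qquad
G_s(y)=\int_0^{s+1}t^{D-1}\ee^{ty}\,dt .
\]
The function $G_s$ is $O(|y|^{-D})$ at $-\infty$ and grows exponentially at $+\infty$. By \eqref{eq:airy},
the product $\prod_iG_{s_i}(y_i)$ is $\nu$-integrable if $D$ is large.

In \eqref{eq:psi}, apply dominated convergence on the right and Fatou's lemma on the left. This gives
\[
\int\ee^{s\cdot y}\,d\mu\le\int\ee^{s\cdot y}\,d\nu<\infty,\qquad s\in(0,\infty)^k .
\]
By Tonelli's theorem, $\prod_iG_{s_i}(y_i)$ is then $\mu$-integrable too. So dominated convergence
applies on both sides of \eqref{eq:psi}, and the two Laplace transforms agree on $(0,\infty)^k$.
Therefore $\mu=\nu$.
\end{proof}

\end{document}
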